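\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tri}{\#_\Delta}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Curvature comparison, triangles and in-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we study how far Ollivier Ricci curvature controls Bakry-\'Emery curvature at a vertex of a regular graph. Cushing, Kamtue, Kangaslampi, Liu and Peyerimhoff proved that non-negativity passes from the former to the latter if there are no triangles and all in-degrees are at most $2$. We extend this to an inequality which holds for all curvature values, any number of triangles and any in-degrees. It is exact for in-degrees at most $2$ and asymptotically optimal for large in-degrees. We also find the optimal bound without in-degree condition up to $o(1)$, and the optimal bound without either condition up to an additive constant. Finally, we construct triangle-free regular graphs on which the two curvatures have opposite signs everywhere, in both directions, answering a question of the same authors.
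\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation of the paper}

A lower Ricci curvature bound on a Riemannian manifold can be expressed through transport distances between small balls, or through Bochner's inequality. On graphs these descriptions lead to different notions. The first gives the \emph{Ollivier Ricci curvature} $\kappa_0(x,y)$ of an edge \cite{Oll} and its modification $\kappa_{LLY}(x,y)$ by Lin, Lu and Yau \cite{LLY}. The second gives the \emph{Bakry-\'Emery curvature} $\K_\infty(x)$ of a vertex \cite{BE85,LY}. The definitions are recalled in Section \ref{sec:notions}.

The two theories have many consequences in common, but direct implications between them are scarce (see, e.g., the discussion in \cite[Section 1.2]{Salez}). Ralli \cite{Ralli} compared the signs of the two curvatures for regular graphs containing neither $K_3$ nor $K_{2,3}$. Cushing, Kamtue, Kangaslampi, Liu and Peyerimhoff replaced the second restriction by a weaker one on the \emph{in-degrees} $d_x^-(z)=|S_1(x)\cap S_1(z)|$ of the vertices $z$ in the $2$-sphere $S_2(x)$.

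\begin{thm}[{\cite[Theorem 1.2]{CKKLP}}]\label{thm:old}
Suppose that a vertex $x$ of a $d$-regular graph lies in no triangle and that $d_x^-(z)\le 2$ for all $z\in S_2(x)$.
\begin{itemize}
\item[(a)] If $\kappa_0=0$ on all edges at $x$, then $\K_\infty(x)\ge 0$.
\item[(b)] If $\kappa_{LLY}=\frac2d$ on all edges at $x$, then $\K_\infty(x)=2$.
\end{itemize}
\end{thm}

In the absence of triangles, $0$ and $\frac2d$ are the largest possible values of $\kappa_0$ and $\kappa_{LLY}$, so this theorem treats only the extreme case. Its authors showed by examples that (a) fails if either assumption is dropped. At the end of \cite[Section 2]{CKKLP} they also asked for regular graphs whose curvatures have opposite signs. Later work deals with special classes such as amply regular graphs \cite{CHLZ}, or with examples separating curvature notions on weighted graphs \cite{KLMP}. We know of no later strengthening of Theorem \ref{thm:old}.

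The aim of this paper is to find the optimal estimates which take the place of Theorem \ref{thm:old} when its assumptions are removed.

\subsection{Statement of results}

Let $G=(V,E)$ be $d$-regular, let $x\in V$, and let $\tri(x,y)$ be the number of triangles containing the edge $\{x,y\}$. We first keep the in-degree condition, but allow triangles and arbitrary curvature values.

\begin{thm}\label{thm:two}
If $d_x^-(z)\le 2$ for all $z\in S_2(x)$, then
\begin{align}
\K_\infty(x)&\ge \min_{y\sim x}\Big(2d\,\kappa_0(x,y)-\frac32\tri(x,y)\Big),\label{eq:twoa}\\
\K_\infty(x)&\ge \min_{y\sim x}\Big(2d\,\kappa_{LLY}(x,y)-2-\frac32\tri(x,y)\Big).\label{eq:twob}
\end{align}
Both inequalities are attained for every value of $\tri$ and every possible value of $d\kappa_0$, respectively $d\kappa_{LLY}$.
\end{thm}

Theorem \ref{thm:old} is the special case of no triangles and maximal curvature, since then $\K_\infty(x)\le2$. To treat larger in-degrees, we introduce the non-negative quantity
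$$
\delta(x,y):=\tri(x,y)+\min\{1-d\kappa_0(x,y),\ 2-d\kappa_{LLY}(x,y)\}.
$$
The curvature assumptions in (a) and (b) of Theorem \ref{thm:old} give $\delta\le1$ and $\delta=0$, respectively. For integers $k\ge2$ and $m\ge0$, we set
$$
c(k,m):=\max\Big\{\frac2k,\ \frac{4}{k+2m+2},\ \frac{2(2k-m)}{k(k+9\sqrt k)}\Big\}\le 1 .
$$
Our main comparison result applies to every vertex of every regular graph. It also has a version for irregular graphs (Remark \ref{rem:irregular}).

\begin{thm}\label{thm:main}
{\rm (a)} Assume that $d_x^-(z)\le k$ for all $z\in S_2(x)$ and $\delta(x,y)\le m$ for all $y\sim x$, and let $c=c(k,m)$. Then
$$
\K_\infty(x)\ge 2-(1-c)\,d+\min_{y\sim x}\Big(\frac{\tri(x,y)}2-2c\,\delta(x,y)\Big).
$$
{\rm (b)} Let $k\ge3$ and $0\le m\le k-2$. For infinitely many $d$ there is a $d$-regular graph with a vertex $x$ which lies in no triangle, satisfies the assumptions of {\rm (a)}, and has
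$$
\K_\infty(x)\le 2-(1-\bar c)\,d,\qquad \bar c=\bar c(k,m):=\frac{2(k-1)(2k-4-m)}{k(k^2-2k-m)}.
$$
\end{thm}

Since $\bar c(k,k-2)=\frac2k$, the constant $c(k,m)$ is optimal whenever $m\ge k-2$. For $m<k-2$ we do not determine the optimal constant exactly, but $c(k,m)$ is within a factor $1+9/\sqrt k$ of it, because $\bar c(k,m)\le 2(2k-m)/k^2$.

For example, let $x$ lie in no triangle. If $k=3$, the assumption of Theorem \ref{thm:old}(a) gives $\K_\infty(x)\ge\frac23-\frac d3$, and there are examples with $\K_\infty(x)\le 2-\frac d3$. For any $k$, the assumption of Theorem \ref{thm:old}(b) gives $\K_\infty(x)\ge2-\frac{k-2}{k+2}d$, and there are examples with $\K_\infty(x)\le 2-(\frac{k-2}k)^2d$.

Next we drop the in-degree condition. Every vertex of a $d$-regular graph satisfies $\K_\infty(x)\ge2-d$, with equality for trees. It turns out that maximal Ollivier Ricci curvature improves this by exactly $8$ in the limit.

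\begin{thm}\label{thm:ten}
There is an absolute constant $C$ such that the following holds. If $x$ lies in no triangle and $\kappa_0(x,y)=0$ for all $y\sim x$, then
$$
\K_\infty(x)\ge 10-d-Cd^{-1/3}.
$$
For every $d\ge4$ there is such a vertex in a $d$-regular graph with $\K_\infty(x)<10-d$, and even with $\kappa_{LLY}(x,y)=\frac2d$ for all $y\sim x$.
\end{thm}

If both conditions are dropped, the comparison is governed by the non-decreasing function
$$
\Phi(s):=\begin{cases}-1,& s\le0,\\ \frac s2-1,&0\le s\le\frac12,\\ \frac{9s}2-3,&\frac12\le s\le\frac34,\\ \frac s2,&\frac34\le s\le1.\end{cases}
$$

\begin{thm}\label{thm:free}
{\rm (a)} If $\kappa_0(x,y)\ge s$ for all $y\sim x$, or if $\kappa_{LLY}(x,y)\ge s+\frac2d$ for all $y\sim x$, then $\K_\infty(x)\ge 2+d\,\Phi(s)$.

{\rm (b)} Let $d$ be divisible by $4$ and let $0\le t\le d-3$ be an integer. There is a $d$-regular graph with a vertex $x$ such that $\kappa_0(x,y)=\frac td$ and $\kappa_{LLY}(x,y)=\frac{t+2}d$ for all $y\sim x$, and $\K_\infty(x)\le14+d\,\Phi(\frac td)$.
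\end{thm}

In particular, $\kappa_0\ge\frac23$ on the edges at $x$ forces $\K_\infty(x)>0$, and no smaller constant than $\frac23$ has this property.

Like Theorem \ref{thm:old}, these results and their sharpness concern the edges at a single vertex. Our last result shows that Theorem \ref{thm:old} does not extend to larger in-degrees even if the curvature assumption holds on all edges. Parts (c) and (d) answer the question on opposite signs.

\begin{thm}\label{thm:global}
For each of the following statements, there is a finite triangle-free $d$-regular graph satisfying it at all vertices and edges:
\begin{itemize}
\item[(a)] the in-degrees are at most $3$, $\kappa_0=0$ and $\K_\infty\le-\frac49$;
\item[(b)] the in-degrees are at most $3$, $\kappa_{LLY}=\frac2d$ and $\K_\infty\le\frac53$;
\item[(c)] $\kappa_0=0$, $\kappa_{LLY}=\frac2d$ and $\K_\infty\le-d+11d^{2/3}$, where $d$ can be arbitrarily large;
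\item[(d)] $\kappa_0<0$, $\kappa_{LLY}<0$ and $\K_\infty=2$.
\end{itemize}
\end{thm}

Theorems \ref{thm:two} and \ref{thm:main}(a) are proved in Section \ref{sec:bounded}, Theorems \ref{thm:ten} and \ref{thm:free} in Section \ref{sec:arbitrary}, and Theorem \ref{thm:global} in Section \ref{sec:global}. The graphs of Theorem \ref{thm:main}(b) are constructed in the Appendix.

\section{Curvature notions}\label{sec:notions}

Graphs are simple, connected and, except where we say otherwise, $d$-regular. We write $\dist$ for the graph distance, and $S_r(x)$ and $B_r(x)$ for spheres and closed balls.

\subsection{Ollivier Ricci curvature}

For two finitely supported measures of equal mass, let $W_1$ be the minimum of $\sum_{u,v}\dist(u,v)\pi(u,v)$ over their couplings $\pi$.

\begin{defn}[\cite{Oll,LLY}]
For $p\in[0,1]$, let $\mu_x^p$ give mass $p$ to $x$ and mass $\frac{1-p}d$ to each neighbour of $x$. For an edge $\{x,y\}$, we set
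$$
\kappa_p(x,y)=1-W_1(\mu_x^p,\mu_y^p),\qquad \kappa_{LLY}(x,y)=\lim_{p\to1}\frac{\kappa_p(x,y)}{1-p}.
$$
\end{defn}

By \cite{BCLMP} we have $\kappa_{LLY}=\frac{d+1}d\kappa_{1/(d+1)}$. In terms of counting measures, this gives
\begin{equation}\label{eq:counting}
\begin{aligned}
d\kappa_0(x,y)&=d-W_1(\mathbf 1_{S_1(x)},\mathbf 1_{S_1(y)}),\\
d\kappa_{LLY}(x,y)&=d+1-W_1(\mathbf 1_{B_1(x)},\mathbf 1_{B_1(y)}).
\end{aligned}
\end{equation}
In particular, both numbers are integers. The sets $V_x=S_1(x)\setminus B_1(y)$ and $V_y=S_1(y)\setminus B_1(x)$ both have $d-1-\tri(x,y)$ elements. Let $\nu(x,y)$ be the number of vertices of $V_x$ left uncovered by a maximum matching between $V_x$ and $V_y$. The following link with matchings is known in various forms (see \cite{JL,BCDDFP,MW,Hehl}).

\begin{lemma}\label{lem:match}
Let $\{x,y\}\in E$, $t=\tri(x,y)$ and $\nu=\nu(x,y)$.
\begin{itemize}
\item[(i)] We have $d\kappa_0(x,y)\le t+\min\{0,1-\nu\}$ and $d\kappa_{LLY}(x,y)\le t+2-\nu$. In particular, $\nu\le\delta(x,y)$.
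\item[(ii)] Suppose that a bijection $\sigma:V_x\to V_y$ moves $l$ vertices by distance $2$ and all others by distance $1$. Then $d\kappa_0(x,y)\ge t+\min\{0,1-l\}$ and $d\kappa_{LLY}(x,y)\ge t+2-l$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n=d-1-t$. By the deficiency form of Hall's Theorem, there is $U\subset V_x$ whose set $U'$ of neighbours in $V_y$ satisfies $|U|-|U'|=\nu$. Let $\phi=0$ on $U$, $\phi=2$ on $V_y\setminus U'$ and $\phi=1$ elsewhere. Then $\phi$ is $1$-Lipschitz, so both distances in \eqref{eq:counting} are at least
$$
\sum_{V_y}\phi-\sum_{V_x}\phi=(2n-|U'|)-(n-|U|)=n+\nu.
$$
The first distance is also at least $d-t$, since this much mass has to move. This proves (i).

Transport along $\sigma$ costs $n+l$, which bounds the second distance in \eqref{eq:counting}. For the first, if $l=0$, we also move $y$ to $x$, at total cost $n+1$. If $l\ge1$, we choose $u$ with $\dist(u,\sigma u)=2$ and instead move $u$ to $x$ and $y$ to $\sigma u$, at total cost $n+l$. This proves (ii).
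\end{proof}

Thus $\nu(x,y)=0$ implies $\kappa_0(x,y)=\frac td$ and $\kappa_{LLY}(x,y)=\frac{t+2}d$.

\subsection{Bakry-\'Emery curvature}

We use the non-normalized Laplacian $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$.

\begin{defn}[\cite{BE85,LY}]
Let $2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f$, $\Gamma(f)=\Gamma(f,f)$ and $2\Gamma_2(f)=\Delta\Gamma(f)-2\Gamma(f,\Delta f)$. Then $\K_\infty(x)$ is the largest $\K\in\R$ such that $\Gamma_2(f)(x)\ge\K\,\Gamma(f)(x)$ for all $f:V\to\R$.
\end{defn}

Fix $x$. The \emph{block} of $z\in S_2(x)$ is the set $N_z=S_1(z)\cap S_1(x)$, so $|N_z|=d_x^-(z)$. For $f:S_1(x)\to\R$, let $\|f\|^2=\sum_yf(y)^2$, and let $\bar f$ and $\bar f_z$ be the means of $f$ over $S_1(x)$ and $N_z$. We set
$$
Q_z(f)=\sum_{y\in N_z}(f(y)-\bar f_z)^2,\qquad Q(f)=\sum_{z\in S_2(x)}Q_z(f).
$$
For a set $F$ of unordered pairs in $S_1(x)$, let
$$
\E_F(f)=\sum_{\{y,u\}\in F}(f(y)-f(u))^2.
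$$
We omit the index if $F$ consists of all pairs, and we denote the set of adjacent pairs by $T$. We will often use that
\begin{equation}\label{eq:var}
\E(f)=d\|f-\bar f\|^2,\qquad \sum_{\{y,u\}\subset N_z}(f(y)-f(u))^2=|N_z|\,Q_z(f),
\end{equation}
and that, for every $a\in\R$,
\begin{equation}\label{eq:deg}
\E_F(f)\le2\sum_y\deg_F(y)\,(f(y)-a)^2 .
\end{equation}
The next lemma is a reformulation of formulas in \cite{KKRT,Ralli,CLP}.

\begin{lemma}\label{lem:BE}
The curvature $\K_\infty(x)$ is the minimum over all $f\neq0$ of
$$
\frac1{\|f\|^2}\Big[\sum_{y\sim x}\Big(2+\frac{\tri(x,y)}2\Big)f(y)^2+2\E_T(f)+2Q(f)-\E(f)\Big].
$$
If $x$ lies in no triangle, then $\K_\infty(x)=\min\{2,\,2-d+2\lambda(x)\}$, where $\lambda(x)$ is the minimum of $Q(f)/\|f-\bar f\|^2$ over all non-constant $f$.
\end{lemma}

\begin{proof}
Let $f:V\to\R$, and assume without loss of generality that $f(x)=0$. Then $2\Gamma(f)(x)=\|f\|^2$. Writing $d_x,d_y$ for the vertex degrees and expanding the definition, we obtain
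\begin{equation}\label{eq:G2}
\begin{aligned}
2\Gamma_2(f)(x)={}&\frac12\sum_{y\sim x}\sum_{z\sim y}(f(z)-2f(y))^2\\
&-\sum_{y\sim x}\frac{d_x+d_y}2f(y)^2+\Big(\sum_{y\sim x}f(y)\Big)^2 .
\end{aligned}
\end{equation}
In the first line, $z=x$ contributes $2\|f\|^2$. A pair $\{y,u\}\in T$ contributes $2(f(y)-f(u))^2+\frac12(f(y)^2+f(u)^2)$. A vertex $z\in S_2(x)$ contributes at least $2Q_z(f)$, with equality for $f(z)=2\bar f_z$. The last term of \eqref{eq:G2} equals $d_x\|f\|^2-\E(f)$. This proves the first claim. The second follows by splitting $f$ into $\bar f$ and $f-\bar f$.
\end{proof}

\begin{remark}\label{rem:build}
We will construct examples by prescribing $T$ and a family of blocks, with repetitions allowed, and sometimes some edges within $S_2(x)$. The result is a finite graph of maximal degree $d$ in which all vertices of $B_1(x)$ have degree $d$. To make it regular, take two copies, join each vertex of degree less than $d$ to its copy, and repeat. This changes neither $T$ nor the blocks, and it does not increase distances.

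Note that $\nu(x,y)=0$ holds if there is a bijection from the blocks containing $y$ to $S_1(x)\setminus B_1(y)$ which maps each block to one of its own elements.
\end{remark}

\section{Graphs with bounded in-degrees}\label{sec:bounded}

The proof of Theorem \ref{thm:old} in \cite{CKKLP} combines the matchings at $x$ into a Ricci flat structure in the sense of Chung and Yau, which need not exist in our setting. We use the matchings instead to compare $Q$ with $\E$. For in-degrees at most $2$, this extends Ralli's count of unlinked pairs \cite[Section 3]{Ralli}.

For each $y\in S_1(x)$, fix a maximum matching between $S_1(x)\setminus B_1(y)$ and $S_1(y)\setminus B_1(x)$, and write $\nu_y=\nu(x,y)$. If it matches $u$ with $z$, we write $z=\sigma_y(u)$, we draw an \emph{arc} $y\to u$ with tail $y$ and head $u$, and we say that $z$ \emph{carries} this arc. In this case $y,u\in N_z$. An arc is \emph{single} if its reverse is not an arc. The following properties are immediate.
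\begin{itemize}
\item[(A1)] Every vertex is the tail of at most one arc carried by a given $z$.
\item[(A2)] For each $u$, exactly $\nu_u$ vertices $y\in S_1(x)\setminus B_1(u)$ do not receive an arc $u\to y$. In particular, $u$ is the head of at most $\nu_u$ single arcs.
\end{itemize}
We partition the pairs in $S_1(x)$ into $T$, the set $P$ of pairs joined by at least one arc, and the set $M$ of remaining pairs.

\begin{prop}\label{prop:key}
Assume that all blocks have at most $k$ elements and that $\nu_y\le m$ for all $y\in S_1(x)$. Then every $f:S_1(x)\to\R$ satisfies
$$
2Q(f)\ge c(k,m)\Big(\E_P(f)+\E_M(f)-2\sum_{y\sim x}\nu_yf(y)^2\Big).
$$
\end{prop}

\begin{proof}
Denote the expression in brackets by $R(f)$. We prove $2Q\ge cR$ for each of the three values $c$ in the definition of $c(k,m)$.

\smallskip
\emph{The first two values.} Give weight $2$ to the single arcs and weight $1$ to all other arcs. Every pair in $P$ then has total weight $2$. For $z\in S_2(x)$, let $F_z$ and $F_z'$ be the sets of pairs on which the arcs carried by $z$ have total weight at least $1$ and exactly $2$, respectively. Then
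$$
2\E_P=\sum_{z\in S_2(x)}(\E_{F_z}+\E_{F_z'}).
$$
By \eqref{eq:var}, both $\E_{F_z}$ and $\E_{F_z'}$ are at most $kQ_z$. A pair in $F_z'$ containing $u$ comes either from a single arc with head $u$, or from an arc with tail $u$ carried by $z$. By (A1) and (A2), the degrees of $F_z'$ are therefore at most $m+1$, and \eqref{eq:deg} with $a=\bar f_z$ gives $\E_{F_z'}\le2(m+1)Q_z$. Hence
$$
2\E_P\le\min\{2k,\,k+2m+2\}\,Q .
$$
Since $\deg_M(y)\le\nu_y$, inequality \eqref{eq:deg} with $a=0$ shows $R\le\E_P$. This settles the first two values.

\smallskip
\emph{The third value.} We may assume $\mu:=m/k\le1$, since otherwise the third value is smaller than the first. We now let the weights depend on $f$. Define
$$
h(a,b)=\frac{a^2}{a^2+b^2}(a-b)^2,\qquad h(0,0)=0 .
$$
This non-negative function is differentiable in $a$ and satisfies
$$
h(a,b)+h(b,a)=(a-b)^2,\qquad h(a,b)\le2a^2,\qquad|\partial_ah(a,b)|\le4|a-b|.
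$$
The last estimate holds because the derivative of the first factor of $h$ is $2ab^2/(a^2+b^2)^2$, and $2|ab|\cdot|b|\,|a-b|\le\sqrt2\,(a^2+b^2)^2$.

For an arc $e$, let $\varepsilon_e=1-\mu$ if $e$ is single and $\varepsilon_e=-\mu$ otherwise. We set
$$
w_e(a,b)=(a-b)^2+\varepsilon_eh(a,b),\qquad W=\sum_{e=(y\to u)}w_e(f(y),f(u)).
$$
We first bound $W$ from below. A pair $\{y,u\}$ with two arcs contributes exactly $(2-\mu)(f(y)-f(u))^2$. A single arc $y\to u$ contributes
\begin{multline*}
(2-\mu)(f(y)-f(u))^2-(1-\mu)h(f(u),f(y))\\ \ge(2-\mu)\big[(f(y)-f(u))^2-2f(u)^2\big].
\end{multline*}
A pair $\{y,u\}\in M$ contributes
$$
0\ge(2-\mu)\big[(f(y)-f(u))^2-2f(y)^2-2f(u)^2\big].
$$
By (A2), the term $2f(u)^2$ is subtracted exactly $\nu_u$ times. Hence $W\ge(2-\mu)R(f)$.

For an upper bound, fix $z\in S_2(x)$ and put $g=f-\bar f_z$. Since $|\partial_aw_e(a,b)|\le6|a-b|$, integration from $\bar f_z$ to $f(y)$ shows that every arc $e=(y\to u)$ carried by $z$ satisfies
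\begin{equation}\label{eq:taylor}
w_e(f(y),f(u))\le w_e(\bar f_z,f(u))+6|g(y)||g(u)|+3g(y)^2 .
\end{equation}
Suppose that $n_u\le k$ of these arcs have head $u$, and that $s_u\le m=\mu k$ of them are single. As $0\le h(\bar f_z,f(u))\le g(u)^2$, the sum of $w_e(\bar f_z,f(u))$ over these $n_u$ arcs is
\begin{multline*}
n_ug(u)^2+(s_u-\mu n_u)h(\bar f_z,f(u))\\ \le\max\{n_u,\,(1-\mu)n_u+s_u\}\,g(u)^2\le k\,g(u)^2 .
\end{multline*}
Summing over all arcs $y\to u$ carried by $z$, we have $\sum g(u)^2\le kQ_z$ and, by (A1), $\sum g(y)^2\le Q_z$. By \eqref{eq:taylor} and the Cauchy-Schwarz inequality, these arcs contribute at most $(k+6\sqrt k+3)Q_z$ to $W$. Therefore
$$
(2-\mu)R(f)\le W\le(k+9\sqrt k)\,Q(f),
$$
which is the claim for the third value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Lemma \ref{lem:match}(i), we have $\nu_y\le\delta(x,y)\le m$. Using Proposition \ref{prop:key}, $c\le1$ and $\E=\E_T+\E_P+\E_M\le d\|f\|^2$, we obtain
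\begin{align*}
2\E_T(f)+2Q(f)-\E(f)&\ge-(1-c)\E(f)-2c\sum_{y\sim x}\nu_yf(y)^2\\
&\ge-\sum_{y\sim x}\big((1-c)d+2c\,\delta(x,y)\big)f(y)^2 .
\end{align*}
The claim follows from Lemma \ref{lem:BE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Since $c(2,m)=1$, Theorem \ref{thm:main}(a) gives
$$
\K_\infty(x)\ge\min_{y\sim x}\Big(2+\frac{\tri(x,y)}2-2\delta(x,y)\Big),
$$
which implies \eqref{eq:twoa} and \eqref{eq:twob}.

For sharpness, let $t,m\ge0$ be integers, let $n>\max\{t,m\}$ be even, and let $d=2n$. Split $S_1(x)$ into sets $A,B$ of size $n$. Let $T$ consist of a $t$-regular graph on each of them, and let $M$ be an $m$-regular bipartite graph between them. Every pair outside $T\cup M$ is a block. For every $\{y,u\}\in M$, we add two adjacent vertices to $S_2(x)$, with blocks $\{y\}$ and $\{u\}$.

A pair in $M$ lies in no block, so $\nu(x,y)\ge m$ for all $y\sim x$. Lemma \ref{lem:match}(ii) applies with $l=m$. Hence all edges at $x$ satisfy
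$$
\tri=t,\qquad d\kappa_0=t+\min\{0,1-m\},\qquad d\kappa_{LLY}=t+2-m .
$$
The function $f=\mathbf 1_A-\mathbf 1_B$ has $\E_T(f)=0$ and $\E(f)-2Q(f)=\E_M(f)=2m\|f\|^2$, so $\K_\infty(x)\le2+\frac t2-2m$. Thus \eqref{eq:twob} is an equality for all $m\ge0$, and \eqref{eq:twoa} is an equality for all $m\ge1$. By Lemma \ref{lem:match}(i), this covers all possible values.
\end{proof}

\begin{remark}\label{rem:irregular}
Regularity is not essential. On a locally finite graph, let $\kappa(x,y)$ be the infimum of $\Delta\phi(x)-\Delta\phi(y)$ over all $1$-Lipschitz $\phi$ with $\phi(y)-\phi(x)=1$. This is the Ollivier curvature of M\"unch and Wojciechowski \cite{MW}, and it equals $d\kappa_{LLY}(x,y)$ in the regular case. Put $\tau(x,y)=\tri(x,y)+d_x-d_y$.

By \eqref{eq:G2}, the first formula of Lemma \ref{lem:BE} holds with $\tau$ in place of $\tri$. The function $\phi$ from Lemma \ref{lem:match}, modified by $\phi(x)=0$, gives $\kappa\le\tau+2-\nu$. Proposition \ref{prop:key} does not use regularity. Hence Theorem \ref{thm:main}(a) holds for all locally finite graphs, with $d$, $\tri$ and $\delta$ replaced by $d_x$, $\tau$ and $\tau+2-\kappa$.
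\end{remark}

\section{Graphs with arbitrary in-degrees}\label{sec:arbitrary}

We start with vertices which lie in no triangle. The idea for the lower bound is that almost every $u\in S_1(x)$ lies in one block with mean close to the maximum of $f$, and in another with mean close to the minimum.

\begin{proof}[Proof of Theorem \ref{thm:ten}]
Lemma \ref{lem:BE} gives $\K_\infty(x)\ge2-d$, so we may assume that $d$ is large. By the same lemma, it suffices to show $Q(f)\ge4d-O(d^{2/3})$ whenever $\bar f=0$ and $\|f\|^2=d$. We may assume $Q(f)\le4d$. By Lemma \ref{lem:match}(i), we have $\nu_p\le1$ for all $p\in S_1(x)$. Hence the injective map $\sigma_p$ of Section \ref{sec:bounded} is defined on a set $D_p\subset S_1(x)\setminus\{p\}$ with $|D_p|\ge d-2$.

We first show $|f|\le6$. At most $d/4$ vertices have $|f|>2$, so at least $d/2$ vertices $u\in D_p$ have $|f(u)|\le2$. If $|f(p)|>6$, each of them satisfies
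$$
Q_{\sigma_p(u)}(f)\ge\tfrac12(f(p)-f(u))^2>8,
$$
which contradicts $Q(f)\le4d$.

For $u\in S_1(x)$, let $\rho(u)$ be the sum of $(f(u)-\bar f_z)^2$ over all $z$ with $u\in N_z$. Then $\sum_u\rho(u)=Q(f)$, so the set $Y=\{u:\rho(u)\le d^{1/3}\}$ misses at most $4d^{2/3}$ vertices. As $f$ is bounded, its variance on $Y$ is $1-O(d^{-1/3})$. Let $p$ and $q$ be vertices at which $f|_Y$ attains its maximum and minimum. The variance is at most $\frac14(f(p)-f(q))^2$, so $f(p)-f(q)\ge1$ and
\begin{equation}\label{eq:range}
f(p)^2+f(q)^2\ge\tfrac12(f(p)-f(q))^2\ge2-O(d^{-1/3}).
\end{equation}
Injectivity of $\sigma_p$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:close}
\sum_{u\in D_p}\big|f(p)-\bar f_{\sigma_p(u)}\big|\le\sqrt{d\,\rho(p)}\le d^{2/3},
\end{equation}
and the same holds for $q$. If $\sigma_p(u)=\sigma_q(u)$, then $u$ contributes at least $f(p)-f(q)\ge1$ to the two sums together. Hence the set $D=\{u\in D_p\cap D_q:\sigma_p(u)\ne\sigma_q(u)\}$ misses only $O(d^{2/3})$ vertices. Using \eqref{eq:close}, $|f|\le6$ and \eqref{eq:range}, we conclude
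\begin{align*}
Q(f)&\ge\sum_{u\in D}\Big[(f(u)-\bar f_{\sigma_p(u)})^2+(f(u)-\bar f_{\sigma_q(u)})^2\Big]\\
&\ge\sum_{u\in S_1(x)}\Big[(f(u)-f(p))^2+(f(u)-f(q))^2\Big]-O(d^{2/3})\\
&=d\big(2+f(p)^2+f(q)^2\big)-O(d^{2/3})\ \ge\ 4d-O(d^{2/3}).
\end{align*}

For the example, let $T=\emptyset$ and split $S_1(x)$ into sets $A,B$ of sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. The blocks are $\{a\}\cup B$ for $a\in A$, $\{b\}\cup A$ for $b\in B$, $|A|-2$ copies of $A$, and $|B|-2$ copies of $B$. Every vertex lies in $d-1$ blocks.

Given $a\in A$, fix $b_0\in B$. We map $\{a\}\cup B$ to $b_0$, and $\{b\}\cup A$ to $b$ for $b\ne b_0$. The other $|A|-1$ blocks through $a$ all contain $A$, and we map them bijectively to $A\setminus\{a\}$. So $\nu(x,a)=0$, and likewise $\nu(x,b)=0$ for $b\in B$. Hence $\kappa_0=0$ and $\kappa_{LLY}=\frac2d$ on all edges at $x$. The function $f=\mathbf 1_A$ gives
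$$
\lambda(x)\le d\Big(\frac1{|A|+1}+\frac1{|B|+1}\Big)\le\frac{4d(d+2)}{(d+2)^2-1}<4,
$$
so that $\K_\infty(x)<10-d$.
\end{proof}

We now allow triangles as well. The lower bound uses only their number, through the complement of $T$; a similar estimate for dense graphs appears in \cite{XY}. The main point is that nothing better is true.

\begin{proof}[Proof of Theorem \ref{thm:free}]
(a) Let $t=\min_{y\sim x}\tri(x,y)$. By Lemma \ref{lem:match}(i), either assumption gives $t\ge ds$. The set $F$ of non-adjacent pairs in $S_1(x)$ has degrees at most $d-1-t$. By \eqref{eq:var} and \eqref{eq:deg},
$$
2\E_T(f)-\E(f)=\E(f)-2\E_F(f)\ge(4t+4-3d)\,\|f-\bar f\|^2 .
$$
The left-hand side is also at least $-d\|f\|^2$. Since $Q\ge0$, Lemma \ref{lem:BE} yields
$$
\K_\infty(x)\ge2+\frac t2+\max\big\{-d,\min\{0,4t-3d\}\big\}=2+d\,\Phi\Big(\frac td\Big)\ge2+d\,\Phi(s).
$$

(b) Let $n=d/2$ and $r=\max\{0,t+1-n\}\le n-2$. Choose $D\subset\Z_n$ with $|D|=n-r$, and two distinct elements $s_1,s_2\in D$. Let $S_1(x)$ consist of $A=\{a_i:i\in\Z_n\}$ and $B=\{b_j:j\in\Z_n\}$. We place a $(t-r)$-regular graph on each of $A$ and $B$, which is possible because $n$ is even, and we join $a_i$ to $b_j$ if $j-i\notin D$. Then $\tri(x,y)=t$ for all $y\sim x$. The blocks are the non-adjacent pairs within $A$ and within $B$, and the sets
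\begin{align*}
E_i&=\{a_i\}\cup\{b_{i+s}:s\in D\setminus\{s_2\}\},\\
F_j&=\{b_j\}\cup\{a_{j-s}:s\in D\setminus\{s_1\}\}\qquad(i,j\in\Z_n).
\end{align*}
For $y=a_i$, we map $E_i$ to $b_{i+s_1}$, and $F_{i+s}$ to $b_{i+s}$ for $s\in D\setminus\{s_1\}$. For $y=b_j$, we map $F_j$ to $a_{j-s_2}$, and $E_{j-s}$ to $a_{j-s}$ for $s\in D\setminus\{s_2\}$. The pairs within $A$ or $B$ are mapped to their other element. This shows that every $y\sim x$ has degree $d$ and $\nu(x,y)=0$, so the Ollivier Ricci curvatures are as stated.

The function $f=\mathbf 1_A-\mathbf 1_B$ has $\|f\|^2=d$, $\E(f)=d^2$, $\E_T(f)=2rd$ and $Q(f)<4d$. Inserting this function and the constant function into Lemma \ref{lem:BE}, and noting that $4r-d=\max\{-d,\,4t+4-3d\}$, we obtain
\[
\K_\infty(x)\le2+\frac t2+\min\{0,\,8+4r-d\}\le14+d\,\Phi\Big(\frac td\Big).\qedhere
\]
\end{proof}

\section{Graphs with curvatures of opposite signs}\label{sec:global}

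The following four examples prove the four parts of Theorem \ref{thm:global}, in order. All of them are triangle-free, so the second formula of Lemma \ref{lem:BE} applies.

\begin{example}[A $6$-regular graph on $30$ vertices]
Let $V=\Z_6\times\Z_5$. Join $(j,a)$ to $(j+1,b)$ if $b-a\in\{0,\pm1\}$ for even $j$, and if $b-a\in\{0,\pm2\}$ for odd $j$. We call the sets $\{j\}\times\Z_5$ layers.

The non-adjacent pairs between two consecutive layers form a $10$-cycle, which contains neither $K_{1,3}$ nor $K_{2,2}$. By Hall's Theorem, any three vertices of one layer can be matched with any three vertices of the next. Let $x\sim y$ lie in layers $j$ and $j+1$. We match the neighbours of $x$ in layers $j-1$ and $j+1$ with the neighbours of $y$ in layers $j$ and $j+2$, respectively. This gives $\kappa_0(x,y)\ge0$, and hence $\kappa_0(x,y)=0$.

The block of a vertex in layer $j\pm2$ lies within one layer and has at most three elements. The block of each of the four other vertices of layer $j$ has two elements in one of the layers $j\pm1$ and one element in the other. So all in-degrees are at most $3$. The indicator function $f$ of layer $j+1$ has $Q(f)=4\cdot\frac23$ and $\|f-\bar f\|^2=\frac32$. Therefore
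$$
\K_\infty(x)\le2-6+2\cdot\frac{16}9=-\frac49 .
$$
\end{example}

\begin{example}[A circulant graph]
Consider the Cayley graph of $\Z_{12}$ with generators $\pm3,\pm5$, and let $x=0$. Then $S_1(x)=\{3,5,7,9\}$, and the blocks are
$$
\{3,5,7\},\quad\{5,7,9\},\quad\{3,5\},\quad\{7,9\},\quad\{3,9\}.
$$
For $y=3$, we map $\{3,5,7\},\{3,5\},\{3,9\}$ to $7,5,9$. For $y=5$, we map $\{3,5,7\},\{5,7,9\},\{3,5\}$ to $7,9,3$. By symmetry, all edges have $\nu=0$ and $\kappa_{LLY}=\frac12=\frac2d$. The function $f=\mathbf 1_{\{3,5\}}$ has $Q(f)=\frac23+\frac23+\frac12$ and $\|f-\bar f\|^2=1$, so $\K_\infty(x)\le\frac53$.
\end{example}

\begin{example}[Graphs from projective planes]\label{ex:plane}
Take a projective plane of order $q$, with $N=q^2+q+1$ points and $N$ lines, and let $n=q^2$. The vertices are the pairs $(v,a)$, where $v$ is a point or a line and $a\in\{1,\dots,n\}$ is called the level. For a point $p$ and a line $\ell$, we join $(p,a)$ to $(\ell,b)$ if $p\in\ell$ or $a=b$. This graph is bipartite and regular of degree $d=(q+1)n+q^2=q^3+2q^2$.

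Let $x=(p,a)\sim y=(\ell,b)$. We show that $\nu(x,y)=0$. Each level induces a complete bipartite graph. If $a=b$, then $V_x$ and $V_y$ have equally many vertices on each level, and we match within levels. If $a\ne b$, the same applies to all levels other than $a$ and $b$. On level $a$, the set $V_x$ has all $N$ lines and $V_y$ has $q$ points. On level $b$, the set $V_x$ has $q$ lines and $V_y$ has all $N$ points. The incidence graph of the plane has a perfect matching. We use $N-q$ of its edges to match lines on level $a$ with points on level $b$, and we match the remaining vertices within their levels. Hence $\kappa_0=0$ and $\kappa_{LLY}=\frac2d$ on all edges.

By duality, it suffices to estimate $\K_\infty$ at $x=(p,a)$. Let $\xi\neq0$ be a function with sum zero on the lines through $p$. Put $f(\ell,b)=\xi(\ell)$ if $p\in\ell$, and $f=0$ on the rest of $S_1(x)$. Then $\bar f=0$ and $\|f\|^2=n\sum_\ell\xi(\ell)^2$. Since every vertex lies in $d-1$ blocks,
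$$
Q(f)=(d-1)\|f\|^2-\sum_{z\in S_2(x)}\frac1{|N_z|}\Big(\sum_{y\in N_z}f(y)\Big)^2 .
$$
Consider $z=(p',b)$ with $p'\ne p$ and $b\ne a$, and let $\ell_0$ be the line through $p$ and $p'$. The block $N_z$ consists of $\ell_0$ on all $n$ levels, the $q$ other lines through $p$ on level $b$, and the $q$ other lines through $p'$ on level $a$. The sum of $f$ over it is $(n-1)\xi(\ell_0)$. Each $\ell_0$ arises from $q(n-1)$ such vertices $z$. Therefore
$$
\lambda(x)\le d-1-\frac{q(n-1)^3}{n(n+2q)}\le d-1-q(n-2q-3),
$$
and we conclude
$$
\K_\infty(x)\le d-2q(q^2-2q-3)=-d+8q^2+6q\le-d+11d^{2/3}.
$$
\end{example}

\begin{example}[The Kneser graph $K(11,4)$]
The vertices are the $4$-subsets of an $11$-set, and two of them are adjacent if they are disjoint. This graph is triangle-free and $35$-regular. Fix a vertex $x$ with complement $X$. We identify each $y\in S_1(x)$ with the $3$-subset $X\setminus y$ of the $7$-set $X$. The block of $z\in S_2(x)$ then consists of all $3$-subsets of $X$ containing $z\cap X$. A given $j$-set arises as $z\cap X$ from $\binom4j$ vertices $z$, and the block has $15$, $5$ or $1$ elements for $j=1,2,3$.

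Every $3$-subset of $X$ is disjoint from four others, and it shares no block with them. Hence $\nu\ge4$, and Lemma \ref{lem:match}(i) gives $\kappa_0\le-\frac3{35}$ and $\kappa_{LLY}\le-\frac2{35}$ on all edges.

Let $\E_i$ be the form $\E_F$ for the set $F$ of pairs of $3$-subsets meeting in exactly $i$ points. By \eqref{eq:var},
$$
Q=\Big(\frac8{15}+\frac65\Big)\E_2+\frac4{15}\E_1=\frac{22}{15}\E_2+\frac4{15}(\E-\E_0).
$$
The Johnson graph $J(7,3)$ has adjacency eigenvalues $12,5,0,-3$, and the Kneser graph $K(7,3)$ has adjacency eigenvalues $4,2,-1,-3$ (see \cite[Section 9.1]{BCN}). For $\bar f=0$, this gives $\E_2(f)\ge7\|f\|^2$ and $\E_0(f)\le7\|f\|^2$. Hence
$$
\lambda(x)\ge\frac{22\cdot7+4\cdot28}{15}=\frac{266}{15}>\frac{35}2,
$$
and so $\K_\infty(x)=2$.
\end{example}

\begin{remark}
If triangles are allowed, $\kappa_0$ can be made strictly positive as well. Let $G$ be as in Example \ref{ex:plane} with $q$ large, and consider the strong product $G\boxtimes K_2$, in which each vertex is replaced by two adjacent twins. The matchings lift, so all edges have $\nu=0$ and $\tri\ge2$, and hence $\kappa_0>0$. For functions lifted from $G$, the values of $\Gamma$ and $\Gamma_2$ are multiplied by $2$ and $4$. Hence $\K_\infty<0$ at all vertices.
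\end{remark}

\section*{Appendix: Examples with in-degrees at most $k$}

Here we prove Theorem \ref{thm:main}(b). Let $r=k-2-m\ge0$ and
$$
L=(k-1)(k-2)+r=k^2-2k-m,
$$
and let $d=k-1+jL$ with $j\ge1$. We take $T=\emptyset$ and $S_1(x)=A\cup C$, where $A=\Z_{k-1}$ and $C$ is a disjoint union of $j$ groups of size $L$. Each group consists of disjoint sets $R_b$ ($b\in A$) of size $k-2$ and of $r$ further vertices $p_1,\dots,p_r$. The blocks are all pairs within $A$, all pairs within $C$ and, for each group,
\begin{itemize}
\item[(1)] the sets $A\cup\{y\}$ for $y\in\bigcup_bR_b$,
\item[(2)] the sets $\{a,p_s\}\cup R_{a+s}$ for $a\in A$ and $1\le s\le r$,
\item[(3)] $m$ copies of $\{y\}$ for each $y\in\bigcup_bR_b$.
\end{itemize}
All blocks have at most $k$ elements. We join each of the $m$ vertices with block $\{y\}$ to the vertex with block $A\cup\{y\}$. The latter then has degree $k+m\le d$.

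For each $y\in S_1(x)$, we map the blocks containing $y$ bijectively to $S_1(x)\setminus\{y\}$. Pairs are mapped to their other element, and the remaining blocks are mapped as follows.
\begin{itemize}
\item For $y=a\in A$, we map $A\cup\{u\}$ to $u$, and $\{a,p_s\}\cup R_{a+s}$ to $p_s$.
\item For $y=p_s$, we map $\{a,p_s\}\cup R_{a+s}$ to $a$.
\item For $y\in R_b$, we map $A\cup\{y\}$ to $b$, and $\{b-s,p_s\}\cup R_b$ to $b-s$. The $m$ copies of $\{y\}$ are mapped to the remaining $k-1-(r+1)=m$ elements of $A$.
\end{itemize}
In particular, every $y\sim x$ has degree $d$, and Remark \ref{rem:build} applies. The vertices of type (3) are at distance $2$ from their images, and all other vertices are adjacent to their images. By Lemma \ref{lem:match}(ii), we have $d\kappa_{LLY}(x,y)\ge2-m$, so $\delta(x,y)\le m$. The same lemma gives $\kappa_0(x,y)=0$ if $m\le1$.

Finally, let $f=\mathbf 1_A$. Each of the $j(k-1)(k-2+r)$ blocks of types (1) and (2) contributes $\frac{k-1}k$ to $Q(f)$, and all other blocks contribute nothing. Since $\|f-\bar f\|^2=(k-1)jL/d$, we obtain
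$$
2\lambda(x)\le\frac{2(k-1)(k-2+r)}{kL}\,d=\bar c(k,m)\,d .
$$
Lemma \ref{lem:BE} now gives $\K_\infty(x)\le2-(1-\bar c)d$. \qed

\end{document}
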